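\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Sch}{\mathcal S}
\newcommand{\D}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}[2]{\|#1\|_{*,#2}}
\newcommand{\vn}[2]{\|#1\|_{V,#2}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Sharp growth of negative Sobolev norms of $L^2$-solutions to NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find how much the $H^s(\R)$-norm, $s\le 0$, of a solution to the defocusing cubic NLS can grow when its $L^2(\R)$-norm is at most $R$. The growth factor is finite if and only if $s\ge-\frac32$. It is comparable to $(1+R)^{|s|}$ for $-1<s\le0$, and it equals $(1+R)^{2|s|-1}$ up to a logarithmic factor for $-\frac32\le s\le-1$. At $s=-1$, the pure power bound is false.
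\end{abstract}
\maketitle

\section{Introduction}

We study the defocusing cubic nonlinear Schr\"odinger equation (NLS) on the line,
\begin{equation}\label{nls}
i\partial_tq=-\partial_x^2q+2|q|^2q,\qquad q\big|_{t=0}=q_0 .
\end{equation}
Data in the Schwartz class $\Sch(\R)$ produce global solutions that stay in this class. Rougher data are covered by a theorem of Tsutsumi \cite{Ts}.

\begin{Thm}\label{tsu}
For each $t\in\R$, the map $q_0\mapsto q(t)$ extends from $\Sch(\R)$ to a continuous map of $L^2(\R)$ into itself, and $\|q(t)\|_2=\|q_0\|_2$.
\end{Thm}

The resulting functions $q$ are called $L^2$-solutions. For $s<0$, the norm
\[
\|f\|_{H^s}=\Big(\int_\R(1+\eta^2)^s|\F f(\eta)|^2\,d\eta\Big)^{1/2}
\]
of a solution grows when its mass moves from high to low frequencies. We measure this growth by
\[
G_s(R)=\sup\Big\{\frac{\|q(t)\|_{H^s}}{\|q_0\|_{H^s}}:\ t\in\R,\ 0<\|q_0\|_2\le R\Big\}.
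\]
Since the flow is reversible, $G_s(R)$ is the best constant $G$ in the two-sided estimate $G^{-1}\|q_0\|_{H^s}\le\|q(t)\|_{H^s}\le G\|q_0\|_{H^s}$.

Without a bound on the mass, norm inflation occurs for $s\le-\frac12$; see \cite{CCT,Kis,HKV}. For $s>-\frac12$, the equation is well-posed in $H^s$ \cite{HKV}, and uniform bounds were found by Koch and Tataru \cite{KT} and by Killip, Vi\c{s}an and Zhang \cite{KVZ}. For $-\frac12<s<0$, these works give
\begin{equation}\label{kt}
\|q(t)\|_{H^s}\lesssim\cR+\cR^{\frac1{1+2s}},\qquad \cR=\|q_0\|_{H^s}.
\end{equation}
(The exponent appears as $\frac{1+4s}{1+2s}$ in the arXiv versions of \cite{KT} and \cite{BD}. This is a misprint: that number is less than one, and the rescaling indicated in \cite{KT} produces \eqref{kt}.) Bessonov and Denisov \cite{BD} went below the critical index. They proved
\begin{equation}\label{bd}
G_s(R)\lesssim(1+R)^{2|s|},\qquad -1\le s\le0,
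\end{equation}
and left the case $s<-1$ open. To our knowledge, \eqref{bd} has not been improved since. Our main result gives the exact range of $s$ and the exact power of $R$.

\begin{Thm}\label{main}
Let $R>0$. The implicit constants below depend only on $s$.
\begin{itemize}
\item[(a)] If $-1<s\le0$, then $G_s(R)\sim(1+R)^{|s|}$.
\item[(b)] If $-\frac32\le s\le-1$, then
\[
(1+R)^{2|s|-1}\lesssim G_s(R)\lesssim(1+R)^{2|s|-1}\log^2(2+R).
\]
\item[(c)] If $s<-\frac32$, then $G_s(R)=\infty$.
\item[(d)] $G_{-1}(R)/R\to\infty$ as $R\to\infty$.
\end{itemize}
\end{Thm}

Thus the exponent in \eqref{bd} can be halved, and the estimate extends to $s=-\frac32$ and no further. Parts (a) and (b) suggest that $G_s(R)\sim(1+R)^{\max(|s|,2|s|-1)}$ on all of $[-\frac32,0]$. Part (d) disproves this. We do not determine the exact order of $G_{-1}(R)/R$, and we do not know whether an unbounded correction is needed for $-\frac32\le s<-1$.

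The proof also yields the optimal form of \eqref{kt} for the defocusing equation.

\begin{Thm}\label{apr}
If $-\frac12<s<0$ and $\cR=\|q_0\|_{H^s}$, then every $L^2$-solution satisfies
\[
\|q(t)\|_{H^s}\lesssim\cR+\cR^{\frac1{1+s}},\qquad t\in\R .
\]
The exponent $\frac1{1+s}$ cannot be lowered.
\end{Thm}

As in \cite{KT,KVZ,BD}, the conserved quantities come from the coefficient $a$ of the transition matrix. We write them as sums of squares by means of a Riccati equation; these identities appear in the work of Klaus \cite{Kl} on non-decaying data. We measure $q$ in the norm dual to the $2$-variation, which is essentially the $DU^2$-norm that Koch and Tataru \cite{KT} used for small data. Comparing $\log|a|$ with a sum of local oscillations is an idea of \cite{BD}. The new ingredient is Theorem~\ref{key}, a comparison on a stopping-time partition whose constants do not depend on the size of $q$. Part (d) rests on a different argument, which combines Darboux transformations with the almost periodicity of NLS on the circle.

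\medskip
\noindent{\bf Notation}
\begin{itemize}
\item $\F$ is the unitary Fourier transform, $\|\cdot\|_p$ is the norm of $L^p(\R)$, and $\sigma_3=\operatorname{diag}(1,-1)$.
\item We write $f\lesssim g$ if $f\le Cg$, where $C$ depends at most on $s$. We write $f\sim g$ if $f\lesssim g\lesssim f$.
\item In Sections 3 and 4, the letters $\kappa,\lambda,N$ range over $\{1,2,4,\dots\}$.
\item $m(N)=\|\F q\|_{L^2[-N,N]}$. For a solution, $m_t(N)$ is this quantity at time $t$. For $\sigma>0$, we have $\|q\|_{H^{-\sigma}}^2\sim\sum_NN^{-2\sigma}m(N)^2$.
\end{itemize}

\section{Preliminaries}

\subsection{The Riccati equation and conserved quantities}
Let $q\in L^1(\R)$ be continuous and let $\Re z\ge0$. Consider the Dirac system
\begin{equation}\label{dirac}
\psi'=\Big(\frac z2\sigma_3+Q\Big)\psi,\qquad Q=\begin{pmatrix}0&\bar q\\ q&0\end{pmatrix}.
\end{equation}
The ratio $w=\psi_2/\psi_1$ satisfies
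\begin{equation}\label{ric}
w'+zw=q-\bar qw^2,
\end{equation}
and therefore
\begin{equation}\label{mod}
(1-|w|^2)'=2\Re z\,|w|^2-2\Re(\bar qw)(1-|w|^2).
\end{equation}
Let $w_z$ be the solution of
\begin{equation}\label{inte}
w_z(x)=\int_{-\infty}^xe^{-z(x-y)}(q-\bar qw_z^2)(y)\,dy .
\end{equation}
It exists near $-\infty$ by contraction and solves \eqref{ric}. By \eqref{mod}, it is global and $1-|w_z|^2\ge e^{-2\|q\|_1}$. If $\Re z>0$, then $w_z\in L^1(\R)$ and $w_z(\pm\infty)=0$.

The function $w_z$ corresponds to the Jost solution with first component $\psi_1=\exp(\frac{zx}2+\int_{-\infty}^x\bar qw_z)$. Hence $\exp\int_\R\bar qw_z=a(iz)$, where $a$ is the diagonal coefficient of the transition matrix. For Schwartz solutions of \eqref{nls}, $a$ does not depend on time \cite[Part I, Chapter I]{FT}. So
\[
A(\kappa)=\Re\int_\R\bar qw_\kappa\,dx=\log|a(i\kappa)|,\qquad\kappa>0,
\]
is conserved. Up to normalization, it is the entropy of \cite{BD}.

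\begin{Lem}[cf.\ \cite{Kl}]\label{sq}
For $q\in\Sch(\R)$ and $\kappa>0$,
\[
A(\kappa)=\kappa\int_\R\frac{|w_\kappa|^2}{1-|w_\kappa|^2}\,dx,\qquad
D(\kappa):=\sum_{n\ge1}\|w_\kappa^n-w_{2\kappa}^n\|_2^2=\frac{2A(\kappa)-A(2\kappa)}{6\kappa}.
\]
In particular, $D(\kappa)$ is conserved.
\end{Lem}

\begin{proof}
For $\kappa,\lambda>0$, equation \eqref{ric} gives
\[
(\kappa+\lambda)\frac{w_\kappa\bar w_\lambda}{1-w_\kappa\bar w_\lambda}=\bar qw_\kappa+q\bar w_\lambda+\big(\log(1-w_\kappa\bar w_\lambda)\big)'.
\]
Integrating and taking real parts, we get
\[
\Re\sum_{n\ge1}\int_\R w_\kappa^n\bar w_\lambda^n\,dx=\frac{A(\kappa)+A(\lambda)}{\kappa+\lambda}.
\]
Take $\lambda=\kappa$ for the first formula, and expand the squares for the second.
\end{proof}

\subsection{The $2$-variation and its dual norm}
For a compact interval $I$, put
\[
[f]_I=\sup\Big(\sum_j|f(x_{j+1})-f(x_j)|^2\Big)^{1/2},\qquad\vn fI=\sup_I|f|+[f]_I,
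\]
where the supremum is over finite increasing sequences in $I$. Then $\vn{fg}I\le\vn fI\vn gI$, and $\vn{f^2}I\le2\vn fI$ whenever $|f|\le1$. For $g\in L^1(I)$, put
\[
\dn gI=\sup\Big\{\Big|\int_Igh\,dx\Big|:\ \vn hI\le1\Big\}.
\]
Clearly, $\dn{\bar g}I=\dn gI\le\|g\|_{L^1(I)}$ and $\dn{fg}I\le\vn fI\dn gI$.

\begin{Lem}\label{var}
Let $g\in L^1(I)$, and let $f$ be absolutely continuous on $I$.
\begin{itemize}
\item[(a)] If $J\subset I$, then $\dn gJ\le3\dn gI$ and $\big|\dn gI-\dn gJ\big|\le\int_{I\setminus J}|g|$.
\item[(b)] $\vn fI\le\inf_I|f|+6\dn{f'}I$.
\item[(c)] If $I$ is split into finitely many intervals $J$, then
\[
\dn{f'}I^2\lesssim\sum_J\Big(\dn{f'}J^2+\sup_J|f|^2\Big).
\]
\end{itemize}
\end{Lem}

\begin{proof}
(a) Extending $h$ from $J$ by zero multiplies its norm by at most $3$. Extending it by constants, or restricting it from $I$ to $J$, does not increase its norm.

(b) The step function $h=\sum_jc_j\chi_{[x_j,x_{j+1})}$ has $\vn hI\le3\|c\|_{\ell^2}$. Testing $f'$ against such $h$ gives $[f]_I\le3\dn{f'}I$. Also, $\sup_I|f|\le\inf_I|f|+[f]_I$.

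(c) Let $J_j=[x_j,x_{j+1}]$ be the intervals, and let $\vn hI\le1$. Then
\[
\int_If'h=\sum_j\int_{J_j}f'\,(h-h(x_j))+\sum_jh(x_j)\big(f(x_{j+1})-f(x_j)\big).
\]
In the first sum, use $\vn{h-h(x_j)}{J_j}\le2[h]_{J_j}$ and $\sum_j[h]_{J_j}^2\le1$. In the second, sum by parts. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

Fix $\eps=10^{-4}$. Given $q\in\Sch(\R)$ and $\kappa>0$, we build a partition $\mathcal P_\kappa$ of $\R$. Starting at $0$, extend an interval $I$ to the right until, for the first time, $|I|=1/\kappa$ or $\dn qI=\eps$. Repeat from its right endpoint, and do the same on the negative half-line. This is possible by Lemma~\ref{var}(a), and the lengths are bounded below because $q$ is bounded.

Call $I\in\mathcal P_\kappa$ \emph{long} if $|I|=1/\kappa$ and \emph{short} otherwise. We always have $\dn qI\le\eps$, with equality for short intervals. Define
\[
S_\kappa=\Big(\sum_{I\in\mathcal P_\kappa}\dn qI^2\Big)^{1/2}.
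\]

\medskip
\noindent{\bf The idea of the proof.}
A datum of norm $R$ that lives at frequency $M$ has at most about $K=R^2/M$ short intervals. The conservation laws control this number at later times, up to logarithms. Each short interval contributes a bounded amount to $\F q$ near zero. So a norm that is initially $RM^s$ can grow to about $K$. The cases $M=R$ and $M=R^2$ give the two exponents in Theorem~\ref{main}. For $K<1$, the contribution is cubic in the amplitude and has size $K^{3/2}$. This explains the threshold $-\frac32$.

\section{Proof of the upper bounds}

The upper bounds follow from the next theorem, which is proved in Section~4. Put $\Theta(y)=\min(y^2,y^3)$.

\begin{Thm}\label{key}
For every $q\in\Sch(\R)$, with absolute constants,
\begin{gather}
A(\kappa)^{1/2}\lesssim S_\kappa\lesssim\sum_{N\ge\kappa}A(N)^{1/2},\label{k1}\\
S_\kappa\lesssim\sum_{N\ge\kappa}N^{-1/2}m(N),\label{k2}\\
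m(\lambda)\lesssim\kappa^{1/2}S_\kappa+\lambda^{1/2}S_\kappa^2\qquad(\lambda\le\kappa),\label{k3}\\
\|w_\kappa\|_\infty\lesssim S_\kappa,\qquad\|w_\kappa-(\kappa+\partial)^{-1}q\|_2\lesssim\kappa^{-1/2}\Theta(S_\kappa).\label{k4}
\end{gather}
\end{Thm}

By Theorem~\ref{tsu}, we may assume that $0\ne q_0\in\Sch(\R)$. The case $s=0$ is trivial. Write
\[
\sigma=-s>0,\qquad R=\|q_0\|_2,\qquad\cR=\|q_0\|_{H^{-\sigma}},\qquad B(\kappa)=\sum_{N\ge\kappa}A(N)^{1/2}.
\]
The quantity $B(\kappa)$ is conserved and does not increase with $\kappa$. By \eqref{k1}--\eqref{k3},
\begin{gather}
B(\kappa)\lesssim\sum_{j\ge0}(j+1)(2^j\kappa)^{-1/2}m_0(2^j\kappa),\label{B}\\
m_t(\lambda)\lesssim\kappa^{1/2}B(\kappa)+\lambda^{1/2}B(\kappa)^2\qquad(\lambda\le\kappa).\label{mt}
\end{gather}

\begin{Lem}\label{add}
If $\frac12\le\sigma\le\frac32$, then
\[
\|q(t)\|_{H^{-\sigma}}\lesssim\cR+\Big(\sum_\kappa\kappa^{1-2\sigma}\Theta(B(\kappa))^2\Big)^{1/2}.
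\]
\end{Lem}

\begin{proof}
Let $T_\kappa=(\kappa+\partial)^{-1}-(2\kappa+\partial)^{-1}$. Its symbol has modulus comparable to $\kappa/(\kappa^2+\eta^2)$, so
\begin{equation}\label{lp}
\|f\|_{H^{-\sigma}}^2\sim\sum_\kappa\kappa^{2-2\sigma}\|T_\kappa f\|_2^2 .
\end{equation}
Put $e_\kappa=\kappa^{-1/2}\Theta(B(\kappa))$. At every time, $S_\kappa+S_{2\kappa}\lesssim B(\kappa)$. Hence \eqref{k4} gives $\|T_\kappa q-(w_\kappa-w_{2\kappa})\|_2\lesssim e_\kappa$, and so
\[
\|T_\kappa q(t)\|_2\lesssim D(\kappa)^{1/2}+e_\kappa .
\]
We estimate $D(\kappa)$ at time $0$. If $B(\kappa)$ is below a small absolute constant, then $|w_\kappa|,|w_{2\kappa}|\le\frac12$ by \eqref{k4}. Thus $|w_\kappa^n-w_{2\kappa}^n|\le n2^{1-n}|w_\kappa-w_{2\kappa}|$, and $D(\kappa)^{1/2}\lesssim\|T_\kappa q_0\|_2+e_\kappa$. Otherwise, Lemma~\ref{sq} gives $D(\kappa)^{1/2}\le\kappa^{-1/2}B(\kappa)\lesssim e_\kappa$. In both cases,
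\[
\|T_\kappa q(t)\|_2\lesssim\|T_\kappa q_0\|_2+e_\kappa,
\]
and \eqref{lp} applies.
\end{proof}

\noindent{\bf The case $0<\sigma<\frac12$.}
Put $b_\kappa=\kappa^{1/2-\sigma}B(\kappa)$. By \eqref{B} and Young's inequality for convolutions, $\sum_\kappa b_\kappa^2\lesssim\cR^2$. Estimate \eqref{mt} gives
\[
m_t(\lambda)\lesssim\kappa^\sigma b_\kappa\big(1+\lambda^{1/2}\kappa^{\sigma-1}\cR\big),\qquad\lambda\le\kappa .
\]
If $\lambda^{1/2-\sigma}\ge\cR$, take $\kappa=\lambda$ to get $\lambda^{-\sigma}m_t(\lambda)\lesssim b_\lambda$. Otherwise, $(\lambda^{1/2}\cR)^{1/(1-\sigma)}>\lambda$. We take $\kappa\ge\lambda$ comparable to this number and get
\[
\lambda^{-\sigma}m_t(\lambda)\lesssim\lambda^{\frac\sigma{2(1-\sigma)}-\sigma}\,\cR^{\frac1{1-\sigma}} .
\]
The power of $\lambda$ is negative. Summing the squares proves the estimate of Theorem~\ref{apr}. We also have $\|q(t)\|_{H^{-\sigma}}\le R$ and $\min(R,\cR^{1/(1-\sigma)})\le R^\sigma\cR$. Therefore $\|q(t)\|_{H^{-\sigma}}\lesssim(1+R^\sigma)\cR$. \qed

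\medskip
For $\sigma\ge\frac12$, define
\[
M=(R/\cR)^{1/\sigma}\ge1,\qquad K=R^2/M,\qquad\ell=\log(2+M).
\]
Since $m_0(N)\lesssim\min(R,N^\sigma\cR)$, we have
\begin{equation}\label{env}
N^{-1/2}m_0(N)\lesssim K^{1/2}\min\big((N/M)^{\sigma-1/2},(M/N)^{1/2}\big).
\end{equation}
Substituting this in \eqref{B} gives
\begin{equation}\label{BK}
B(\kappa)\lesssim K^{1/2}\log^2(2+M/\kappa),\qquad B(\kappa)\lesssim K^{1/2}(M/\kappa)^{1/2}.
\end{equation}

\noindent{\bf The case $\frac12\le\sigma<1$.}
Suppose first that $K\le1$, that is, $M\ge R^2$. By \eqref{BK}, $\sum_\kappa B(\kappa)^4\lesssim K^2\ell^9$. So Lemma~\ref{add} gives $\|q(t)\|_{H^{-\sigma}}\lesssim\cR+K\ell^5$. Moreover,
\[
K\ell^5\lesssim KM^{(1-\sigma)/2}=\cR RM^{-(1-\sigma)/2}\le R^\sigma\cR .
\]

Now let $K>1$. If $M\le R$, then $\|q(t)\|_{H^{-\sigma}}\le R=M^\sigma\cR\le R^\sigma\cR$. Otherwise, put $\Lambda=M/R>1$, so that $K=R/\Lambda$ and $M/K=\Lambda^2$. For $\lambda\le\Lambda^2$, we use \eqref{mt} and \eqref{BK} with $\lambda K\le\kappa<2\lambda K$ and obtain
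\[
m_t(\lambda)\lesssim\lambda^{1/2}K\log^4(2\Lambda).
\]
For $\lambda>\Lambda^2$, we use $m_t(\lambda)\le R$. Since $R\Lambda^{-2\sigma}\le K$, it follows that
\[
\|q(t)\|_{H^{-\sigma}}\lesssim K\log^5(2\Lambda)\lesssim K\Lambda^{1-\sigma}=R^\sigma\cR .
\]
This completes the upper bound in Theorem~\ref{main}(a). \qed

\medskip
\noindent{\bf The case $1\le\sigma\le\frac32$.}
Lemma~\ref{add} gives $\|q(t)\|_{H^{-\sigma}}\lesssim\cR+\Theta(B(1))$. Put $\ell_R=\log(2+R)$. Since $K^\sigma=R^{2\sigma-1}\cR$, it suffices to prove
\begin{equation}\label{goal}
\Theta(B(1))\lesssim K^\sigma\ell_R^2 .
\end{equation}
The bound \eqref{env} now decays geometrically on both sides of $N=M$. Hence \eqref{B} gives $B(1)\lesssim K^{1/2}\ell$, and \eqref{k2} gives $S_N\lesssim K^{1/2}$ at time $0$ for all $N$.

If $K\ge1$, then $M\le R^2$ and $B(1)^2\lesssim K\ell_R^2$, which implies \eqref{goal}.

Let $K<1$. We claim that
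\begin{equation}\label{AN}
A(N)^{1/2}\lesssim N^{1/2}\|(N+\partial)^{-1}q_0\|_2+K^{3/2}.
\end{equation}
If $K$ is below a small constant, then $|w_N|\le\frac12$ at time $0$, so $A(N)\le\frac43N\|w_N\|_2^2$, and \eqref{k4} gives the claim. Otherwise, $A(N)^{1/2}\lesssim K^{1/2}\lesssim K^{3/2}$ by \eqref{k1}.

By H\"older's inequality,
\[
\|(N+\partial)^{-1}q_0\|_2\le\|q_0\|_{H^{-1}}\le R^{1-1/\sigma}\cR^{1/\sigma}=R/M .
\]
Sum \eqref{AN} over $N\le M$, and use the second bound in \eqref{BK} for $N>M$. This gives $B(1)\lesssim K^{1/2}(1+K\ell)$. Since $M=R^2/K$ and $K\log(1/K)\le1$, we get
\[
B(1)\lesssim K^{1/2}(1+K\ell_R).
\]
If $K\ell_R\le1$, then $B(1)^3\lesssim K^{3/2}$. If $K\ell_R>1$, then $B(1)^2\lesssim K^3\ell_R^2$. Either bound implies \eqref{goal}, because $K<1$ and $\sigma\le\frac32$. This proves the upper bound in Theorem~\ref{main}(b). \qed

\section{Oscillation and entropy}

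In this section we prove Theorem~\ref{key}. The letter $I$ denotes an interval of $\mathcal P_\kappa$.

\subsection{Estimates on a single interval}

\begin{Lem}\label{loc}
If $J\subset I$, then
\[
\vn{w_N}J\le2\inf_J|w_N|+12\dn qJ+12N\int_J|w_N| .
\]
In particular, $\vn{w_N}J\le27$ if $N|J|\le2$.
\end{Lem}

\begin{proof}
By \eqref{ric} and the bound $|w_N|<1$,
\[
\dn{w_N'}J\le\dn qJ\big(1+2\vn{w_N}J\big)+N\int_J|w_N| .
\]
Apply Lemma~\ref{var}(b). Since $12\dn qJ\le36\eps\le\frac12$, the term containing $\vn{w_N}J$ can be absorbed on the left.
\end{proof}

Put $\alpha_N(I)=\big(N\int_I|w_N|^2\big)^{1/2}$. By Lemma~\ref{sq},
\begin{equation}\label{al}
\sum_I\alpha_N(I)^2\le A(N).
\end{equation}

\begin{Lem}\label{inv}
We have $\dn qI\lesssim\sum_{N\ge\kappa}\alpha_N(I)$.
\end{Lem}

\begin{proof}
Denote the sum by $\omega$. Choose $N_0\ge\kappa$ with $1\le N_0|I|<2$. For $N\ge N_0$, the difference $v=w_N-w_{2N}$ satisfies
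\[
v'=2Nw_{2N}-Nw_N-\bar q\,(w_N+w_{2N})v .
\]
Split $I$ into intervals $J$ with $\frac1{2N}\le|J|\le\frac1N$. By Lemma~\ref{loc},
\[
\dn{v'}J\le2N\int_J(|w_N|+|w_{2N}|)+3\eps\cdot54\,\vn vJ .
\]
By Lemma~\ref{var}(b), $\vn vJ\le2N\int_J|v|+6\dn{v'}J$. Since $6\cdot162\,\eps<\frac12$, these two inequalities imply
\[
\dn{v'}J+\sup_J|v|\lesssim N\int_J(|w_N|+|w_{2N}|)\lesssim\Big(N\int_J(|w_N|^2+|w_{2N}|^2)\Big)^{1/2}.
\]
Lemma~\ref{var}(c) now gives
\begin{equation}\label{tel}
\dn{w_N'-w_{2N}'}I\lesssim\alpha_N(I)+\alpha_{2N}(I).
\end{equation}

From \eqref{inte}, we have $\|w_N\|_\infty\le2\|q\|_\infty/N$ and
\[
\|w_N'\|_\infty\le\|q'\|_\infty/N+2\|q\|_\infty\|w_N\|_\infty^2\to0,\qquad N\to\infty .
\]
So we may sum \eqref{tel} over $N\ge N_0$. For $w=w_{N_0}$, this gives $\dn{w'}I\lesssim\omega$. Also,
\[
\inf_I|w|\le N_0\int_I|w|\lesssim\alpha_{N_0}(I)\le\omega,
\]
so $\vn wI\lesssim\omega$ by Lemma~\ref{var}(b). Finally, $q=w'+N_0w+\bar qw^2$, whence
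\[
\dn qI\le\dn{w'}I+N_0\int_I|w|+2\eps\vn wI\lesssim\omega .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{key}}

\noindent{\bf 1. Estimate \eqref{k1}.}
The right inequality follows from Lemma~\ref{inv}, Minkowski's inequality and \eqref{al}. For the left one, apply Lemma~\ref{loc}. It gives $\vn{w_\kappa}I\lesssim\dn qI+\alpha_\kappa(I)$ for long $I$, and $\vn{w_\kappa}I\le27\eps^{-1}\dn qI$ for short $I$. Hence $\sum_I\vn{w_\kappa}I^2\lesssim S_\kappa^2+A(\kappa)$, and
\[
A(\kappa)\le\sum_I\dn qI\vn{w_\kappa}I\lesssim S_\kappa\big(S_\kappa+A(\kappa)^{1/2}\big).
\]
Therefore
\begin{equation}\label{wV}
A(\kappa)\lesssim S_\kappa^2,\qquad\sum_I\vn{w_\kappa}I^2\lesssim S_\kappa^2 .
\end{equation}

\noindent{\bf 2. Estimate \eqref{k2}.}
Write $q=\sum_{N\ge\kappa}f_N$. Here $\F f_\kappa$ is the restriction of $\F q$ to $|\eta|\le\kappa$, and for $N>\kappa$, $\F f_N$ is its restriction to $N/2<|\eta|\le N$. By Minkowski's inequality, it suffices to prove that $\sum_I\dn{f_N}I^2\lesssim N^{-1}\|f_N\|_2^2$.

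If $|I|\le1/N$, then $\dn{f_N}I^2\le N^{-1}\int_I|f_N|^2$. This covers all $I$ when $N=\kappa$. For $N>\kappa$, write $f_N=g'$ with $\|g\|_2\le2N^{-1}\|f_N\|_2$. Split each $I$ with $|I|>1/N$ into intervals $J$ with $\frac1{2N}\le|J|\le\frac1N$. On each of them,
\[
\dn{g'}J^2+\sup_J|g|^2\lesssim\int_J\big(N|g|^2+N^{-1}|g'|^2\big).
\]
Apply Lemma~\ref{var}(c) and sum over $I$.

\smallskip
\noindent{\bf 3. Estimate \eqref{k3}.}
Let $\|\phi\|_2=1$, with $\F\phi$ supported in $[-\lambda,\lambda]$. We have
\[
\Big|\int_\R q\phi\Big|\le\sum_I\dn qI\vn\phi I,\qquad\vn\phi I\le\sup_I|\phi|+\int_I|\phi'| .
\]
For long $I$, we get $\vn\phi I^2\lesssim\int_I(\kappa|\phi|^2+\kappa^{-1}|\phi'|^2)$. So the long intervals contribute $O(\kappa^{1/2}S_\kappa)$. There are at most $\eps^{-2}S_\kappa^2$ short intervals, and each satisfies $\vn\phi I\le\|\phi\|_\infty+\kappa^{-1}\|\phi'\|_\infty\lesssim\lambda^{1/2}$. They contribute $O(\lambda^{1/2}S_\kappa^2)$. Take the supremum over $\phi$.

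\smallskip
\noindent{\bf 4. Estimate \eqref{k4}.}
The first bound follows from \eqref{wV}. By \eqref{inte}, the function in the second bound equals $-(\kappa+\partial)^{-1}(\bar qw_\kappa^2)$. Let $\|h\|_2=1$ and $\phi=(\kappa-\partial)^{-1}h$. Then $\|\phi\|_\infty\le\kappa^{-1/2}$ and $\|\phi'\|_2\le1$, so $\vn\phi I\le2\kappa^{-1/2}$. By \eqref{wV},
\[
\Big|\int_\R\bar qw_\kappa^2\phi\Big|\le2\kappa^{-1/2}\sup_I\dn qI\sum_I\vn{w_\kappa}I^2\lesssim\kappa^{-1/2}\min(1,S_\kappa)S_\kappa^2 .
\]
Duality completes the proof. \qed

\section{Proof of the lower bounds}

\subsection{Two interacting waves}
Waves with frequencies $N$ and $2N$ generate the zero frequency. This mechanism is known from the study of norm inflation \cite{CK,Kis}. We need to track its dependence on the mass.

Fix $\phi\in\Sch(\R)$ with $\|\phi\|_2^2=\frac12$ such that $\F\phi$ is even, positive on $(-\frac1{10},\frac1{10})$, and zero elsewhere. Then $\phi$ is real, and $\F(\phi^3)\gtrsim1$ on $[-\frac1{10},\frac1{10}]$. For real parameters $1\le\nu\le N$ and $0<h\le N$, put
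\[
q_0(x)=h\,\phi(\nu x)\big(e^{iNx}+e^{2iNx}\big).
\]
Then $\|q_0\|_2=h\nu^{-1/2}$ and $\|q_0\|_{H^s}\sim N^sh\nu^{-1/2}$.

The norm $\|f\|_Y=\|\F f\|_1+\nu\|\F f\|_\infty$ satisfies $\|fg\|_Y\lesssim\|f\|_Y\|g\|_Y$. It is invariant under conjugation and under the linear flow, and $\|q_0\|_Y\sim h$. Let $\tau$ be a small absolute constant and let $t_0=\tau N^{-2}$, so that $t_0h^2\le\tau$. For $0\le t\le t_0$, we have $\|e^{it\partial^2}q_0-q_0\|_Y\lesssim\tau h$. Duhamel's formula and a continuity argument give $\|q(t)-q_0\|_Y\lesssim\tau h$. Hence
\[
\big\||q(t)|^2q(t)-|q_0|^2q_0\big\|_Y\lesssim\tau h^3 .
\]
We have
\[
|q_0|^2q_0=h^3\phi^3(\nu x)\big(1+3e^{iNx}+3e^{2iNx}+e^{3iNx}\big).
\]
For $|\eta|\le\frac1{10}$, only the first term contributes to the Fourier transform, and $\F q_0(\eta)=0$. Using Duhamel's formula again, we get
\[
\F q(\eta,t_0)=-2it_0h^3\nu^{-1}\big(\F(\phi^3)(\eta/\nu)+O(\tau)\big),\qquad|\eta|\le\tfrac1{10}.
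\]
Consequently, $\|q(t_0)\|_{H^s}\gtrsim h^3N^{-2}\nu^{-1}$. We make two choices of the parameters, both with $\|q_0\|_2=R$.

First, let $\nu=1$ and $h=N=R\ge1$. Then $\|q_0\|_{H^s}\sim R^{1+s}$ and $\|q(t_0)\|_{H^s}\gtrsim R$. Thus $G_s(R)\gtrsim R^{|s|}$, and the exponent in Theorem~\ref{apr} is optimal.

Second, let $\nu=N\ge\max(1,R^2)$ and $h=RN^{1/2}$. Then
\[
G_s(R)\gtrsim R^2N^{|s|-3/2}.
\]
For $s<-\frac32$, let $N\to\infty$ to obtain (c). For $R\ge1$, take $N=R^2$ to obtain $G_s(R)\gtrsim R^{2|s|-1}$. Since $G_s\ge1$, parts (a)--(c) of Theorem~\ref{main} and Theorem~\ref{apr} are proved. \qed

\subsection{The case $s=-1$}
The growth of $\int q$ is used in \cite{HKV} to prove norm inflation. We need a periodic solution whose integral grows by an arbitrarily large amount from data of bounded size.

For $\Re z>0$, define the Darboux transformation (see, e.g., \cite{MS}) by
\begin{equation}\label{dar}
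\D_zq=q-\frac{2\Re z\;w}{1-|w|^2}.
\end{equation}
If $q\in L^1(\R)$ is continuous, we take $w=w_z$. If $q$ is continuous and $L$-periodic, we take an $L$-periodic solution of \eqref{ric} with $|w|<1$. It exists because, by \eqref{mod}, the period map sends the closed unit disc continuously into the open disc.

\begin{Prop}\label{per}
There is an absolute constant $C$ with the following property. For every $\Gamma>0$, there are $L>0$, $T\in\R$, a smooth $L$-periodic function $U$, and a smooth solution $p$ of NLS, $L$-periodic in $x$, such that
\[
p(\cdot,0)=U',\qquad\|U\|_{H^1(0,L)}\le C,\qquad\Big|\int_0^Lp(x,T)\,dx\Big|\ge\Gamma .
\]
\end{Prop}

\begin{proof}
We use three lemmas from the Appendix. Take $u$ from Lemma~\ref{line}, and choose $z_1,\dots,z_n$ so that $|\int_\R\D_{z_n}\cdots\D_{z_1}u'|>\Gamma+1$.

For $L>2$, Lemma~\ref{dense} provides a smooth $L$-periodic function $p_L$ with zero mean such that
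\[
\|p_L-u'\|_{L^2(-L/2,L/2)}\le1/L
\]
and the orbit of $p_L$ comes arbitrarily close in $L^2$ to every potential with the same discriminant. The function $U(x)=\int_{-L/2}^xp_L$ is periodic, and $|U-u|\le L^{-1/2}$ on $[-L/2,L/2]$. So its $H^1$-norm over a period is bounded by an absolute constant.

By Lemma~\ref{appr}, the function $\D_{z_n}\cdots\D_{z_1}p_L$ has the same discriminant as $p_L$. By the same lemma, its integral over a period exceeds $\Gamma+1$ in modulus when $L$ is large. Fix such an $L$, and choose $T$ so that $p(\cdot,T)$ is close enough to this function.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}(d).}
Fix $\Gamma$ and the objects in Proposition~\ref{per}. Below, the $O$-terms may depend on them, while the constants in $\lesssim$ are absolute. Let $p^\theta$, $0\le\theta\le1$, be the periodic solution with datum $\theta U'$. It is smooth in $(\theta,x,t)$, and $p^0=0$. Fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For large $P$, put
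\[
v(x,t)=p^{\chi(x/P)}(x,t).
\]
For $|t|\le|T|$, the functions $v$ and $\partial_xv$ are bounded uniformly in $P$. The function $v$ solves NLS up to an error that is supported in $|x|\le2P$ and is $O(P^{-1})$ together with its $x$-derivative. So this error has $H^1$-norm $O(P^{-1/2})$.

Let $q$ be the solution of \eqref{nls} with $q(0)=v(0)$, and let $d(t)=\|q(t)-v(t)\|_{H^1}$. Duhamel's formula gives
\[
d(t)=O\Big(P^{-1/2}+\Big|\int_0^t(d+d^3)\Big|\Big),\qquad|t|\le|T| .
\]
Hence $d(T)=O(P^{-1/2})$ for large $P$.

The function $\tilde q(x,t)=Pq(Px,P^2t)$ is also a solution, with datum $\tilde q_0=\chi(x)\frac d{dx}U(Px)$. Writing $\tilde q_0=(\chi U(P\cdot))'-\chi'U(P\cdot)$, we get for $P\ge L$
\[
\|\tilde q_0\|_2\lesssim PL^{-1/2},\qquad\|\tilde q_0\|_{H^{-1}}\lesssim L^{-1/2}.
\]
Fix $\varphi\in C_c^\infty(-1,1)$ with $\int\varphi=1$. Since $v=p$ for $|x|\le P$,
\[
\int_\R\tilde q(x,T/P^2)\varphi(x)\,dx=\int_\R q(y,T)\varphi(y/P)\,dy=\frac PL\int_0^Lp(y,T)\,dy+O(1).
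\]
Thus $\|\tilde q(T/P^2)\|_{H^{-1}}\gtrsim P\Gamma/L$ for large $P$. Take $P=cRL^{1/2}$, where $c$ is a small absolute constant that ensures $\|\tilde q_0\|_2\le R$. We obtain $G_{-1}(R)\gtrsim\Gamma R$ for all large $R$. Since $\Gamma$ is arbitrary, (d) follows. \qed

\section{Appendix}

We prove the three lemmas used in Proposition~\ref{per}.

\medskip
\noindent{\bf 1.} We first recall why \eqref{dar} preserves the spectrum. With $w$ as in \eqref{dar}, put
\[
\Sigma=\begin{pmatrix}1&\bar w\\ w&1\end{pmatrix}\begin{pmatrix}z&0\\0&-\bar z\end{pmatrix}\begin{pmatrix}1&\bar w\\ w&1\end{pmatrix}^{-1}.
\]
If $(\psi_1,\psi_2)$ solves \eqref{dirac} and $\psi_2/\psi_1=w$, then $(\bar\psi_2,\bar\psi_1)$ solves \eqref{dirac} with the parameter $-\bar z$. These two vectors are eigenvectors of $\Sigma$, so $\Sigma'=[\frac12\sigma_3\Sigma+Q,\Sigma]$. The matrix $\tilde Q=Q+\frac12[\sigma_3,\Sigma]$ corresponds to the potential $\D_zq$, and $\Sigma'=\tilde Q\Sigma-\Sigma Q$. Therefore, for every $\zeta\in\mathbb C$,
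\begin{equation}\label{gauge}
\psi'=\big(\tfrac\zeta2\sigma_3+Q\big)\psi\quad\Longrightarrow\quad\big((\zeta-\Sigma)\psi\big)'=\big(\tfrac\zeta2\sigma_3+\tilde Q\big)(\zeta-\Sigma)\psi .
\end{equation}

\begin{Lem}\label{line}
There is $u\in C_c^\infty(\R)$, supported in $[0,1]$, such that the integrals $\int_\R\D_{z_n}\cdots\D_{z_1}u'\,dx$, over all finite sequences with $\Re z_j>0$, form an unbounded set.
\end{Lem}

\begin{proof}
For continuous $q\in L^1(\R)$, put $\varrho(q)=w_0(+\infty)=\int_\R(q-\bar qw_0^2)$. We have $\Sigma(\pm\infty)=\operatorname{diag}(z,-\bar z)$, so \eqref{gauge} with $\zeta=0$ gives
\begin{equation}\label{rot}
\varrho(\D_zq)=-(\bar z/z)\,\varrho(q).
\end{equation}

Let $z=\delta(1+i\tau)$, where $\tau\in\R$ is fixed and $\delta\to0^+$. By \eqref{inte} and Gronwall's inequality, $w_z\to w_0$ pointwise. Hence $g_z=q-\bar qw_z^2$ tends to $g_0$ in $L^1$. Put $E(y)=e^{-(1+i\tau)y}\chi_{(0,\infty)}(y)$ and $\varrho=\varrho(q)$. Then
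\[
w_z(y/\delta)=\int_\R g_z(x)E(y-\delta x)\,dx\to\varrho E(y)\quad\text{in }L^1(dy).
\]
Since $1-|w_z|^2\ge e^{-2\|q\|_1}$, we conclude that
\begin{equation}\label{shift}
\int_\R(\D_zq-q)\,dx\to-2\int_\R\frac{\varrho E}{1-|\varrho E|^2}\,dy=-2\varrho\sum_{n\ge0}\frac{|\varrho|^{2n}}{2n+1+i\tau}.
\end{equation}

Apply one transformation with $\tau=1$, and then one with $\tau=-1$. By \eqref{rot}, $\varrho$ changes to $i\varrho$ and then returns to $\varrho$. By \eqref{shift}, the two parameters $\delta$ can be chosen successively so that the total change of $\int q$ is arbitrarily close to
\[
-2\varrho\sum_{n\ge0}|\varrho|^{2n}\Big(\frac1{2n+1+i}+\frac i{2n+1-i}\Big)=-4(1+i)\varrho\sum_{n\ge1}\frac{n|\varrho|^{2n}}{(2n+1)^2+1}.
\]
This number depends only on $\varrho$, and it is nonzero if $\varrho\ne0$. In that case, repeating the pair of steps makes $|\int q|$ arbitrarily large.

It remains to find $u$ with $\varrho(u')\ne0$. Let $u=\gamma(e^{i\theta(x)}-1)$, where $\gamma>0$ and $\theta$ is real and smooth, with $\theta=0$ for $x\le0$ and $\theta=2\pi$ for $x\ge1$. For $q=u'$, we have $w_0=u+O(\gamma^3)$. So
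\[
\varrho(u')=-\int_\R\bar u'u^2\,dx+O(\gamma^5)=-4\pi i\gamma^3+O(\gamma^5),
\]
which is nonzero for small $\gamma$.
\end{proof}

\noindent{\bf 2.} The \emph{discriminant} of a periodic potential is the trace of the monodromy matrix of \eqref{dirac}, viewed as a function of the spectral parameter.

\begin{Lem}\label{appr}
Let $\Re z>0$, and let $q_L$ be continuous and $L$-periodic. Then $\D_zq_L$ and $q_L$ have the same discriminant. If $q_L\chi_{[-L/2,L/2]}\to q$ in $L^1(\R)$ as $L\to\infty$, with $q$ continuous, then $(\D_zq_L)\chi_{[-L/2,L/2]}\to\D_zq$ in $L^1(\R)$.
\end{Lem}

\begin{proof}
The matrix $\Sigma$ is periodic. By \eqref{gauge}, the two monodromy matrices are conjugate for $\zeta\ne z,-\bar z$. This proves the first claim.

Let $r=\Re z$, and let $W$ be the periodic solution of \eqref{ric} for $q_L$. Being bounded, $W$ satisfies \eqref{inte} with $q_L$ in place of $q$. Therefore
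\[
|W(\pm L/2)|\le\frac2{1-e^{-rL}}\int_{-L/2}^{L/2}e^{-r(L/2-y)}|q_L(y)|\,dy\to0 .
\]
The difference $d=W-w_z$ solves
\[
d'+zd+\bar q(W+w_z)d=(q_L-q)-\overline{(q_L-q)}\,W^2 .
\]
Hence, for $|x|\le L/2$,
\[
|d(x)|\le e^{2\|q\|_1}\Big(|d(-L/2)|e^{-r(x+L/2)}+2\int_{-L/2}^xe^{-r(x-y)}|q_L-q|\,dy\Big).
\]
So the $L^1$- and $L^\infty$-norms of $d$ on $[-L/2,L/2]$ tend to zero. Since $\sup|w_z|<1$, the second claim follows from \eqref{dar}.
\end{proof}

\noindent{\bf 3.} We use the Birkhoff coordinates for NLS on $\mathbb T=\R/\mathbb Z$, constructed by Gr\'ebert and Kappeler \cite{GK}; see also \cite[Section 3.1]{BKM}. We need the following facts.
\begin{itemize}
\item There is a real analytic diffeomorphism $p\mapsto(\beta_n(p))_{n\in\mathbb Z}$ of $L^2(\mathbb T)$ onto $\ell^2(\mathbb Z)$. With a suitable order of the indices, $|\beta_n(p)|=|\hat p(n)|+O(\|p\|_{L^2}^2)$ near $p=0$.
\item The actions $|\beta_n(p)|^2$ are determined by the discriminant of $p$.
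\item For $p\in H^1(\mathbb T)$, the flow is $\beta_n(t)=e^{-i\omega_n(p)t}\beta_n(0)$, where each $\omega_n$ is a real-valued, real analytic function on $H^1(\mathbb T)$.
\item As $p\to0$ in $H^1(\mathbb T)$,
\begin{equation}\label{freq}
\omega_n(p)=4\pi^2n^2+4\sum_j|\beta_j|^2-2|\beta_n|^2+o(\|p\|_{H^1}^2).
\end{equation}
This is the fourth-order Birkhoff normal form; see also \cite[Section 4.1]{MP}.
\end{itemize}

\begin{Lem}\label{dense}
Let $X$ be the Fr\'echet space of smooth $L$-periodic functions with zero mean. For $p$ in a dense subset of $X$, the $L^2$-closure of the NLS orbit of $p$ contains every $L$-periodic potential with the same discriminant as $p$.
\end{Lem}

\begin{proof}
By scaling, we may take $L=1$. Let $(k_n)$ be a nonzero, finitely supported sequence of integers, and put $f=\sum k_n\omega_n$. Suppose that $f$ vanishes on a nonempty open subset of $X$. By analyticity along lines, it vanishes on all of $X$. Substitute $p=\gamma e^{2\pi ijx}$, $j\ne0$, in \eqref{freq}. The coefficient of $\gamma^2$ gives $k_j=2\sum_nk_n$ for all $j\ne0$. Since the support is finite, $\sum_nk_n=0$ and $k_j=0$ for all $j\ne0$. Then $k_0=0$ as well, a contradiction.

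So the zero set of each such $f$ is closed and nowhere dense in $X$. By Baire's theorem, the numbers $\omega_n(p)$ are rationally independent for a dense set of $p$. Take such a $p$, and let $\tilde p$ have the same discriminant. Then $|\beta_n(\tilde p)|=|\beta_n(p)|$ for all $n$. By Kronecker's theorem, any finite set of the coordinates $\beta_n(t)$ can be brought arbitrarily close to those of $\tilde p$. The $\ell^2$-norm of the remaining coordinates does not depend on $t$ and can be made small. Continuity of the inverse Birkhoff map completes the proof.
\end{proof}

\end{document}
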